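\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\seq}{\mathbin{;}}
\newcommand{\plug}{\mathbin{\triangleright}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\T}{\mathbf{T}_\Sigma}
\newcommand{\CComon}{\mathbf{CComon}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Csp}{\mathsf{Csp}_D(\mathbf{Hyp}_\Sigma)}
\newcommand{\val}{\mathsf{val}}
\newcommand{\mcr}{\mathcal{R}}

\title{Traced Comonoid Terms as Netlists}
\author{Claude}
\date{Autonomous unpublished manuscript}

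\begin{document}
\maketitle

\begin{abstract}
Ghica and Kaye showed that traced terms with a commutative comonoid correspond
exactly to partial left-monogamous cospans of hypergraphs, that plain traced
terms correspond to partial monogamous cospans, and that in both cases term
rewriting coincides with a form of double pushout rewriting.
We give a short proof of all of these results from the axioms of the trace.
Every term is written as a \emph{netlist}: a list of boxes, some of them
identities, and a function saying where each wire comes from.
One use of yanking removes any identity box that does not feed itself.
What remains is the hypergraph of the term, written out as a list.
The argument covers both settings at once, and needs no completeness theorem for
Frobenius terms, acyclic terms or string diagrams.

\smallskip\noindent
\emph{Key words and phrases:} traced monoidal categories, comonoids,
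hypergraphs, normal forms, double pushout rewriting.
\end{abstract}

\section{Introduction}

String diagrams let one calculate in a monoidal category while attending only to
how boxes are connected.
To mechanise such calculations, diagrams can be replaced by cospans of
hypergraphs and equations by double pushout (DPO) rules~\cite{BGKa,BGKb}.
The replacement needs a theorem to justify it: terms should be equal precisely
when their cospans are isomorphic, and the cospans that come from terms should
be easy to recognise.

Systems such as digital circuits call for a \emph{trace}, to model feedback, and
a \emph{commutative comonoid}, to fork and discard wires.
Ghica and Kaye~\cite{GK} identified the right cospans for this setting.
The delicate point is that feedback can produce a wire which nothing drives.
The trace of the identity is one example and the trace of the fork is another,
and neither may be thrown away.

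The proof in~\cite{GK}, also presented in~\cite{KayThesis}, passes through the
larger category of Frobenius terms.
It uses the hypergraph descriptions of Frobenius terms~\cite[Thm.~4.1]{BGKa} and
of symmetric monoidal terms~\cite[Thm.~25]{BGKb}.
It then checks that each of two classes of cospans is closed under composition,
tensor and trace, and decomposes their members into acyclic pieces.
Injectivity rests on the further statement that traced terms embed in Frobenius
terms, for which only a brief argument is given.

\subsubsection*{Contributions}

We give a direct proof of the correspondence between terms and cospans
(Theorem~\ref{thm:main}) and of the soundness and completeness of graph
rewriting (Theorem~\ref{thm:rewriting}), with and without the comonoid.
The statements are those of~\cite{GK}; the contribution is the proof, which uses
none of the intermediate results just listed.

The proof is built on one operation, that of plugging a term into a context.
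Every term is a list of boxes plugged into a \emph{wiring}, which is just a
function between finite sets.
Since identities are allowed as boxes, taking a trace only lengthens the list.
An identity box that is fed from elsewhere can be removed by yanking
(Lemma~\ref{lem:yank}).
One that feeds itself is left where it is, and these are exactly the undriven
nodes of the hypergraph.
The troublesome loops thus need no calculation at all.
On cospans the same plugging operation is a pushout, so the rewriting theorem
follows in a few lines.

Normal forms with a single trace go back to the algebra of flowchart
schemes~\cite{CS90}, and keeping only those identities that cannot be eliminated
is an idea of Kissinger~\cite{Kis12,Kis14} for terms without forks.
Section~\ref{sec:conclusion} compares these arguments with ours.
We import only two standard facts, both stated in the next section: commutative
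comonoids are described by functions between finite sets, and cospans form a
traced category.

\section{Traced theories and hypergraphs}

A PROP is a strict symmetric monoidal category whose objects are the natural
numbers, with addition as tensor.
We treat $n$ as an ordered set with $n$ elements and $m+n$ as a disjoint union.
Morphisms are composed in diagrammatic order with $\seq$, and functions in the
usual order with $\circ$.

\begin{defi}[Traced PROP~\cite{JSV}]
A PROP is \emph{traced} if it has operators $\Tr^x$, taking morphisms
$x+m\to x+n$ to morphisms $m\to n$, such that whenever the types match
\begin{align*}
\Tr^x\big((\id_x\otimes u)\seq f\seq(\id_x\otimes v)\big)
  &= u\seq\Tr^x(f)\seq v &&\text{(Tightening)}\\
\Tr^x\big(f\seq(u\otimes\id_n)\big)
  &= \Tr^y\big((u\otimes\id_m)\seq f\big) &&\text{(Sliding)}\\
\Tr^0(f)=f,\qquad \Tr^{x+y}(f)
  &= \Tr^y(\Tr^x(f)) &&\text{(Vanishing)}\\
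\Tr^x(f\otimes g) &= \Tr^x(f)\otimes g &&\text{(Superposing)}\\
\Tr^x(\sigma_{x,x}) &= \id_x &&\text{(Yanking)}
\end{align*}
\end{defi}

\begin{defi}
Fix a signature $\Sigma$ of \emph{generators} $\phi\colon i\to j$, and let $\T$
be the free traced PROP on $\Sigma$.
Let $\CComon$ be the PROP generated by $\Delta\colon1\to2$ and
$\diamond\colon1\to0$ subject to coassociativity, cocommutativity and
counitality.
Let $\T+\CComon$ be the free traced PROP on $\Sigma$, $\Delta$ and $\diamond$,
subject to the same three equations.
\end{defi}

Traces in $\T+\CComon$ may enclose forks.
This is the meaning of the sum in~\cite{GK}, where $\Tr^1(\Delta)$ is a
motivating example.

The first standard fact says that a term made of forks, discards and symmetries
is determined by which input each output copies.
It involves neither traces nor generators.
Write $\FinSet$ for the PROP of functions $m\to n$.

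\begin{prop}[\cite{Pir,Lack}]\label{prop:finset}
There is an isomorphism of PROPs $\FinSet^{\mathrm{op}}\cong\CComon$ taking the
unique functions $2\to1$ and $0\to1$ to $\Delta$ and $\diamond$.
\end{prop}

Bijections correspond to the permutations of wires, which are present in every
PROP.
This lets us handle both categories of terms together.

\begin{nota}
In the \emph{traced setting}, $\F$ denotes $\T$ and a \emph{wire map} is a
bijection.
In the \emph{traced comonoid setting}, $\F$ denotes $\T+\CComon$ and a
\emph{wire map} is any function.
Morphisms of $\F$ are called \emph{terms}.
A wire map $w\colon q\to p$ gives a term $\hat w\colon p\to q$, called a
\emph{wiring}, and
\[
\widehat{w\circ v}=\hat w\seq\hat v,
\qquad
\widehat{w+v}=\hat w\otimes\hat v.
\]
Identities and symmetries are wirings, as are $\Delta$ and $\diamond$ in the
traced comonoid setting.
\end{nota}

\subsection{Cospans of hypergraphs}

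\begin{defi}[Hypergraph]
A \emph{hypergraph} has a finite set of nodes and a finite set of edges.
Each edge has a label $\phi\colon i\to j$ in $\Sigma$, a list of $i$
\emph{source} nodes and a list of $j$ \emph{target} nodes.
Morphisms preserve labels, sources and targets.
We write $n$ for the hypergraph with node set $n$ and no edges.
\end{defi}

The second standard fact is needed even to state the main theorem.

\begin{prop}[{\cite{RSW,BGKa}; \cite[Prop.~3.1]{JSV}}]\label{prop:csp}
Isomorphism classes of cospans $m\to G\leftarrow n$ of hypergraphs form a traced
PROP $\Csp$.
Composition is by pushout and tensor is by disjoint union.
The trace $\Tr^x$ of $x+m\to G\leftarrow x+n$ identifies the two images in $G$
of each element of $x$, and keeps the legs from $m$ and $n$.
\end{prop}

This is the canonical trace given by the cup $0\to x\leftarrow x+x$ and the cap
$x+x\to x\leftarrow0$.

\begin{defi}[Interpretation]
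Let $\sem{-}\colon\F\to\Csp$ be the morphism of traced PROPs determined as
follows.
A generator $\phi\colon i\to j$ goes to a single edge labelled $\phi$ on $i+j$
distinct nodes, with the left leg picking out its sources and the right leg its
targets.
A wiring $\hat w\colon p\to q$ goes to
$p\xrightarrow{\id}p\xleftarrow{w}q$.
\end{defi}

The clause for wirings preserves composition, tensor and symmetries, so
$\sem{-}$ exists by freeness.
It is the interpretation used in~\cite{GK}, since the two agree on $\Sigma$,
$\Delta$ and $\diamond$ and both preserve the trace.

\begin{defi}[Admissible cospan]\label{def:admissible}
In a cospan $m\to G\leftarrow n$, a \emph{supply} is an element of $m$ or a
position in the target list of an edge.
A \emph{demand} is an element of $n$ or a position in the source list of an
edge.
Each supply and each demand is attached to one node.
The cospan is
\begin{itemize}
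\item \emph{partial monogamous} if every node has either exactly one supply and
exactly one demand, or no supply and no demand;
\item \emph{partial left-monogamous} if every node has at most one supply.
\end{itemize}
We write $\mathsf{PM}\Csp$ and $\mathsf{PLM}\Csp$ for these classes.
\emph{Admissible} means partial monogamous in the traced setting, and partial
left-monogamous in the traced comonoid setting.
\end{defi}

\begin{rem}
These are the conditions of~\cite[Secs.~3 and~4]{GK}, with degrees counted with
multiplicity as usual.
For instance, every node has at most one supply exactly when the left leg is
mono, the nodes in its image have in-degree $0$, and the other nodes have
in-degree $0$ or $1$.
\end{rem}

\section{Netlists for traced comonoid terms}

We first put terms into a normal form.
No hypergraphs appear in this section.

\subsection{Plugging}

\begin{defi}[Plugging]
For morphisms $f\colon i\to j$ and $c\colon j+m\to i+n$ of a traced PROP, let
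\[
f\plug c:=\Tr^i\big((f\otimes\id_m)\seq c\big)\colon m\to n.
\]
\end{defi}

The context $c$ reads the outputs of $f$ and provides its inputs.
Note that $\id_x\plug c=\Tr^x(c)$.
Each axiom of the trace gives a rule for plugging.

\begin{lem}\label{lem:plug}
For $f\colon i\to j$, the following hold whenever the types match.
\begin{align}
u\seq(f\plug c)\seq v
  &= f\plug\big((\id_j\otimes u)\seq c\seq(\id_i\otimes v)\big)\label{eq:tighten}\\
(u\seq f\seq v)\plug c
  &= f\plug\big((v\otimes\id_m)\seq c\seq(u\otimes\id_n)\big)\label{eq:slide}\\
(f\otimes g)\plug c &= g\plug(f\plug c)\label{eq:nest}\\
(f\plug c)\otimes g &= f\plug(c\otimes g)\label{eq:super}\\
f\plug\sigma_{j,i} &= f\label{eq:yank}
\end{align}
\end{lem}
\begin{proof}
Equations~\eqref{eq:tighten}, \eqref{eq:slide} and~\eqref{eq:super} are
tightening, sliding and superposing, combined with functoriality of $\otimes$.
For~\eqref{eq:nest}, let $g\colon i'\to j'$.
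Vanishing and then tightening give
\[
(f\otimes g)\plug c
=\Tr^{i'}\Tr^{i}\big((\id_i\otimes g\otimes\id_m)\seq(f\otimes\id_{j'+m})\seq c\big)
=\Tr^{i'}\big((g\otimes\id_m)\seq(f\plug c)\big).
\]
For~\eqref{eq:yank}, write
$(f\otimes\id_i)\seq\sigma_{j,i}=\sigma_{i,i}\seq(\id_i\otimes f)$ and apply
tightening and yanking.
\end{proof}

\subsection{From terms to netlists}

\begin{defi}[Netlist]
A \emph{box} is either a generator in $\Sigma$ or a \emph{buffer}, an extra
symbol of type $1\to1$ that stands for $\id_1$.
A \emph{netlist} $N\colon m\to n$ consists of a list of boxes, with tensor
product $B\colon s\to t$, and a wire map
\[
w\colon s+n\to t+m.
\]
The elements of $s$ and $t$ are the \emph{in-ports} and \emph{out-ports} of the
boxes.
The \emph{value} of $N$ is the term $\val(N):=B\plug\hat w$.
A buffer is a \emph{loop} if $w$ sends its in-port to its own out-port, and $N$
is \emph{reduced} if all its buffers are loops.
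\end{defi}

\begin{exa}
Take a single buffer, $m=0$, and the unique function $w\colon1+n\to1$.
This netlist is reduced.
Its value is $\Tr^1(\id_1)$ when $n=0$ and $\Tr^1(\Delta)$ when $n=1$.
\end{exa}

\begin{lem}\label{lem:exists}
Every term is the value of a netlist.
\end{lem}
\begin{proof}
Let $\mathcal V$ be the set of values.
It contains the wirings, by taking no boxes, and the generators,
by~\eqref{eq:yank}.
By~\eqref{eq:nest}, \eqref{eq:tighten} and~\eqref{eq:super} respectively, it is
closed under the operations
\[
g\mapsto B\plug g,\qquad
g\mapsto\hat u\seq g\seq\hat v,\qquad
g\mapsto g\otimes\hat u,
\]
where $B$ is any tensor of boxes and $\hat u,\hat v$ are any wirings.
Composing with symmetries shows that it is also closed under
$g\mapsto\hat u\otimes g$.
Now let $f=B\plug\hat w$ and $g$ be values, with $B\colon s\to t$.
By~\eqref{eq:super} and~\eqref{eq:tighten}, whenever the left sides are defined,
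\[
f\otimes g=B\plug(\hat w\otimes g),\qquad
f\seq g=B\plug\big(\hat w\seq(\id_s\otimes g)\big),\qquad
\Tr^x(g)=\id_x\plug g.
\]
Since $\id_x$ is a tensor of $x$ buffers, each right side is obtained from $g$
by the operations above.
So $\mathcal V$ is closed under tensor, composition and trace, and contains
every term.
\end{proof}

The order in which the boxes are listed does not affect the value.

\begin{defi}[Reordering]
Permuting the boxes of a netlist $N$ induces bijections $\alpha\colon s\to s$
and $\beta\colon t\to t$ that take each port to its new position.
The permuted list, with the unique wire map $w'$ such that
\begin{equation}\label{eq:reorder}
w'\circ(\alpha+\id_n)=(\beta+\id_m)\circ w,
\end{equation}
is called a \emph{reordering} of $N$.
\end{defi}

\begin{lem}\label{lem:reorder}
A netlist and its reorderings have the same value.
\end{lem}
\begin{proof}
The tensor of the permuted list is $B'=\hat\alpha\seq B\seq\hat\beta^{-1}$, by
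naturality of the symmetry.
By~\eqref{eq:slide} and~\eqref{eq:reorder},
\[
B'\plug\hat w'
=B\plug\big((\hat\beta^{-1}\otimes\id_m)\seq\hat w'\seq(\hat\alpha\otimes\id_n)\big)
=B\plug\hat w.\qedhere
\]
\end{proof}

To remove buffers we need to compute just one kind of trace.
Write $*$ for the element of the summand $1$ in a sum $1+p$.

\begin{lem}\label{lem:yank}
If $w\colon1+q\to1+p$ is a wire map with $w(*)\neq*$, then $\Tr^1(\hat w)$ is a
wiring.
\end{lem}
\begin{proof}
Let $r$ be the set of $y\in q$ with $w(y)\neq*$, in its inherited order.
Let $u\colon1+r\to p$ be the restriction of $w$.
Let $v\colon q\to1+r$ fix the elements of $r$ and send all others to $*$.
If $w$ is a bijection then so is $u$, and so is $v$ because exactly one element
of $q$ lies outside $r$.
Hence $u$ and $v$ are wire maps.

Writing $\tau$ for the swap on $1+1$, we have
$w=(\id_1+u)\circ(\tau+\id_r)\circ(\id_1+v)$, as one sees by evaluating on $*$,
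on $r$ and on the rest of $q$.
Therefore
\[
\Tr^1(\hat w)
=\Tr^1\big((\id_1\otimes\hat u)\seq(\sigma_{1,1}\otimes\id_r)\seq(\id_1\otimes\hat v)\big)
=\hat u\seq\hat v
\]
by tightening, superposing and yanking.
\end{proof}

\begin{prop}\label{prop:reduced}
Every term is the value of a reduced netlist.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:exists}, we may choose a netlist with the given value and as
few boxes as possible.
Suppose that one of its buffers is not a loop.
By Lemma~\ref{lem:reorder} we may list that buffer first, so that
$B=\id_1\otimes B'$ and $w(*)\neq*$.
By~\eqref{eq:nest} the value is $B'\plug\Tr^1(\hat w)$, and $\Tr^1(\hat w)$ is a
wiring by Lemma~\ref{lem:yank}.
This gives a netlist with fewer boxes, a contradiction.
\end{proof}

\section{Hypergraphs for netlists}

We now show that a reduced netlist can be read off from the cospan of its value.
The first step is to describe plugging in $\Csp$.

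\begin{lem}[Plugging is a pushout]\label{lem:pushout}
Given cospans
\[
i\xrightarrow{a_1}L\xleftarrow{a_2}j
\qquad\text{and}\qquad
j+m\xrightarrow{[c_2,d_1]}C\xleftarrow{[c_1,d_2]}i+n,
\]
the apex of $L\plug C$ is the pushout of
$L\xleftarrow{[a_1,a_2]}i+j\xrightarrow{[c_1,c_2]}C$.
Its legs are $d_1$ and $d_2$, each followed by the map from $C$ into the
pushout.
\end{lem}
\begin{proof}
The composite $(L\otimes\id_m)\seq C$ is $L+C$ with $a_2(y)$ and $c_2(y)$
identified for each $y\in j$, and its legs are induced by $[a_1,d_1]$ and
$[c_1,d_2]$.
The trace then identifies $a_1(x)$ and $c_1(x)$ for each $x\in i$.
Together these are the identifications that define the pushout.
\end{proof}

\begin{defi}[Cospan of a netlist]\label{def:gamma}
For a reduced netlist $N\colon m\to n$, the cospan $\Gamma(N)$ has node set
$t+m$ and one edge for each box that is a generator.
The targets of this edge are the out-ports of the box, and its sources are the
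images under $w$ of the in-ports.
The left leg is the inclusion of $m$, and the right leg is the restriction of
$w$ to $n$.
\end{defi}

\begin{lem}\label{lem:gamma}
If $N$ is reduced then $\sem{\val(N)}=\Gamma(N)$.
\end{lem}
\begin{proof}
We have $\sem{\val(N)}=\sem{B}\plug\sem{\hat w}$.
By Lemma~\ref{lem:pushout}, this is obtained by gluing $\sem B$ onto the
edgeless hypergraph $t+m$, with each out-port glued to itself and each in-port
$x$ to $w(x)$.
The legs are as in Definition~\ref{def:gamma}.
Now $\sem B$ is the disjoint union of the interpretations of the boxes.
A generator has a separate node for each port, so gluing it on adds one edge and
identifies no nodes of $t+m$.
A buffer is a single node, so gluing it on identifies its out-port with the
image of its in-port.
These are already equal, since $N$ is reduced.
\end{proof}

Passing from $N$ to $\Gamma(N)$ erases the loops, but they can be put back.

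\begin{lem}\label{lem:recover}
The following statements hold.
\begin{enumerate}
\item $\Gamma(N)$ is admissible for every reduced netlist $N$.
\item If $\Gamma(N)\cong\Gamma(N')$ then $N'$ is a reordering of $N$.
\item Every admissible cospan is isomorphic to some $\Gamma(N)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a cospan $G$, form $G^\circ$ by adding, at each node with no supply, an edge
labelled by the buffer symbol with that node as its source and its target.
By Definition~\ref{def:admissible}, $G$ is admissible if and only if every node
of $G^\circ$ has exactly one supply and, in the traced setting, exactly one
demand.

The nodes of $\Gamma(N)$ with no supply are the out-ports of the buffers, and
the buffers are loops.
So the edges of $\Gamma(N)^\circ$ are precisely the boxes of $N$.
Its supplies are the elements of $t+m$, each attached to itself, and its demands
are the elements of $s+n$, attached by the wire map $w$.
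This proves~(1).

For~(2), an isomorphism $\Gamma(N)\cong\Gamma(N')$ extends to
$\Gamma(N)^\circ\cong\Gamma(N')^\circ$.
On edges this is a permutation taking the list of boxes of $N$ to that of $N'$;
let $\alpha$ and $\beta$ be the induced maps of ports.
The isomorphism preserves targets and the left leg, so on nodes it is
$\beta+\id_m$.
It also preserves sources and the right leg, which is
equation~\eqref{eq:reorder}.

For~(3), list the edges of $G^\circ$ in any order and take their labels as the
boxes.
This numbers the supplies of $G^\circ$ by $t+m$ and its demands by $s+n$.
Let $w$ send each demand to the unique supply of its node.
In the traced setting each node has exactly one demand, so $w$ is a bijection.
Every buffer is a loop by construction, so we have a reduced netlist $N$.
Sending each supply to its node, and each generator box to its edge, is an
isomorphism $\Gamma(N)\cong G$.
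\end{proof}

This gives the correspondence between terms and cospans in both settings.

\begin{thm}\label{thm:main}
The interpretation $\sem{-}$ is faithful, and its image consists of the
admissible cospans.
These cospans therefore form a traced sub-PROP of $\Csp$, and $\sem-$ gives
isomorphisms of traced PROPs
\[
\T\cong\mathsf{PM}\Csp
\qquad\text{and}\qquad
\T+\CComon\cong\mathsf{PLM}\Csp.
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:reduced}, every term is $\val(N)$ for some reduced $N$,
and by Lemma~\ref{lem:gamma} its interpretation is $\Gamma(N)$.
Parts~(1) and~(3) of Lemma~\ref{lem:recover} now identify the image.
If $\val(N)$ and $\val(N')$ have the same interpretation, then $N'$ is a
reordering of $N$ by part~(2), so the two terms are equal by
Lemma~\ref{lem:reorder}.
Finally, $\sem-$ is the identity on objects and preserves composition, tensor
and trace, so its image is closed under these operations and its inverse
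preserves them.
\end{proof}

\section{Graph rewriting}

A \emph{rewriting system} $\mcr$ is a set of pairs $\langle l,r\rangle$ of terms
$l,r\colon i\to j$, where $i$ and $j$ may depend on the pair.
We recall the two notions of rewriting from~\cite[Sec.~5]{GK}.

\begin{defi}[Term rewriting]
For terms $g,h\colon m\to n$, write $g\Rightarrow_\mcr h$ if there are a rule
$\langle l,r\rangle\in\mcr$ and a term $c\colon j+m\to i+n$ with $g=l\plug c$
and $h=r\plug c$.
\end{defi}

For graph rewriting, a cospan $m\to G\leftarrow n$ is regarded as a hypergraph
with one interface $m+n\to G$ by copairing its legs.
This is the effect on cospans of the folding operation of~\cite{GK}.

\begin{defi}[DPO rewriting]\label{def:dpo}
For cospans $m\to G\leftarrow n$ and $m\to H\leftarrow n$, write
$G\rightsquigarrow_\mcr H$ if there are a rule $\langle l,r\rangle\in\mcr$, with
$L=\sem l$ and $R=\sem r$, and a commuting diagram
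\[
\begin{tikzcd}[column sep=large]
L\arrow[d] & i+j\arrow[l]\arrow[r]\arrow[d,"{[c_1,c_2]}"] & R\arrow[d]\\
G & C\arrow[l]\arrow[r] & H\\
& m+n\arrow[ul]\arrow[u,"{[d_1,d_2]}" description]\arrow[ur] &
\end{tikzcd}
\]
in which both squares are pushouts and the cospan
\begin{equation}\label{eq:context}
j+m\xrightarrow{[c_2,d_1]}C\xleftarrow{[c_1,d_2]}i+n
\end{equation}
is admissible.
\end{defi}

Such a $C$ is what~\cite{GK} calls a \emph{traced boundary complement} in the
traced setting, and a \emph{traced left-boundary complement} in the traced
comonoid setting.
Those definitions also ask that $c_1$ and $c_2$, respectively $c_2$ alone, be
mono, which already follows from admissibility.

\begin{thm}\label{thm:rewriting}
In both settings, for every rewriting system $\mcr$ and all terms
$g,h\colon m\to n$,
\[
g\Rightarrow_\mcr h
\quad\text{if and only if}\quad
\sem g\rightsquigarrow_\mcr\sem h.
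\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pushout}, $\sem g\rightsquigarrow_\mcr\sem h$ holds exactly
when there are a rule $\langle l,r\rangle\in\mcr$ and an admissible cospan $C$
as in~\eqref{eq:context} such that
\[
\sem g=\sem l\plug C
\qquad\text{and}\qquad
\sem h=\sem r\plug C.
\]
By Theorem~\ref{thm:main}, the admissible cospans of this type are those of the
form $\sem c$ for a term $c\colon j+m\to i+n$.
Since $\sem-$ preserves plugging and is faithful, the two equations for
$C=\sem c$ are equivalent to $g=l\plug c$ and $h=r\plug c$.
\end{proof}

\section{Conclusion and related work}\label{sec:conclusion}

An admissible cospan is a reduced netlist with the order of its boxes forgotten,
and every term reduces to such a netlist by yanking.
Two statements that precede the main theorem in~\cite{GK} now follow from it.
One is the closure of admissible cospans under composition, tensor and trace.
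The other is the embedding of traced terms in Frobenius terms, which holds
because the faithful functor $\sem-$ factors through the translation into
Frobenius terms.

Writing a system as a sum of boxes, a connection and one feedback, unique up to
permuting the boxes, is the method of C\u{a}z\u{a}nescu and
\c{S}tef\u{a}nescu for flowchart schemes~\cite{CS90,Ste94}; see also
Bartha~\cite{Bar87}.
There the connections are drawn from a theory that has its own feedback
operation.
Our wirings are not closed under the trace, since $\Tr^1(\Delta)\colon0\to1$ is
not a wiring, and we never have to enlarge them to a theory that is.
Lemma~\ref{lem:yank} is all that we use about their traces.

For terms without a comonoid, the closest argument is that of
Kissinger~\cite{Kis12,Kis14}.
His contraction normal forms eliminate all identities except bare wires and
circles, and our loops play the part of his circles.
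Kaye~\cite{Kay20} similarly inserts an identity edge for each traced wire and
then removes the redundant ones.
We replace their labelled contractions and graph operations by plugging and a
single wire map, and we do not have to check that reading back a term is
functorial.
When the wire map is allowed to be any function, the same elimination step still
works, and the same loops also account for traced forks.

Related correspondences between traced categories with sharing and cyclic term
graphs were established by Hasegawa~\cite{Has97}, by way of a calculus of
recursive bindings, and by Corradini and Gadducci~\cite{CG99}.
The acyclic case for cospans of hypergraphs is treated by Fritz and
Liang~\cite{FL23} and by Milosavljevic, Piedeleu and Zanasi~\cite{MPZ23}.
The words \emph{supply} and \emph{demand}, and the description of a wiring as a
function from demands to supplies, are taken from Rupel and
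Spivak~\cite{RS13}.

\end{document}
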